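\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremX}{Theorem}
\renewcommand{\thetheoremX}{\Alph{theoremX}}
\newtheorem{corollaryX}[theoremX]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ddr}{d_{\mathrm{DR}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Fil}{\mathrm{Fil}}
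\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\dSt}{\mathrm{dSt}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Mom}{\mathrm{Mom}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Hamiltonian $B\GG_m$-actions via a local normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park and You proved that an action of the classifying stack $BT$ of a torus on a
symplectic stack $M$ of non-positive shift has a unique moment map.
We give a shorter proof, which includes the relative and categorical forms of the theorem.
Locally on the quotient, $M$ is a product $S\times BT$.
There every closed $2$-form is uniquely a minimal coupling form,
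and the moment map can be read off from it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Scalar automorphisms define an action of the group stack $B\GG_m$ on any moduli stack $M$ of sheaves.
On a Calabi-Yau variety, $M$ is shifted symplectic \cite{PTVV}, but the quotient $M/B\GG_m$ is in general not.
Park and You \cite{PY} showed that the action has a unique moment map whenever the shift is non-positive.
The quotient can then be replaced by a Hamiltonian reduction, their {\em symplectic rigidification}.

In this paper we derive their theorem from a single computation on the trivial gerbe.

\subsection*{Main theorem}

Let $B$ be a derived stack over $\CC$, let $T:=\GG_{m,B}^{\times r}$, and let $G$ be the group stack $BT$.
We say that the base $B$ and the shift $d$ are \defterm{admissible} if either
\begin{enumerate}
\item[(A1)] $B=\pt$ and $d\leq 0$, or
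\item[(A2)] $B$ is a classical (higher) Artin stack locally of finite type and $d\leq -1$.
\end{enumerate}
Write $\Symp_{B,d}$ for the $\infty$-category of $d$-shifted symplectic stacks and Lagrangian correspondences.
Its versions with symplectic and with Hamiltonian $G$-actions are $\Symp^G_{B,d}$ and $\Ham^G_{B,d}$.
Write $\Corr_B$ and $\Corr^G_B$ for the correspondence categories of stacks and of $G$-stacks.
The definitions are in \S\ref{Sec:Ham}.

\begin{theoremX}[{\cite[Prop.~3.1, Thm.~3.3]{PY}}]\label{Thm:Main}
Let $(B,d)$ be admissible.
\begin{enumerate}
\item For every $G$-action on a $d$-shifted symplectic stack over $B$,
the space of Hamiltonian structures is contractible. In particular, the action is Hamiltonian.
\item Both forgetful functors
\[\Ham^G_{B,d}\longrightarrow \Symp^G_{B,d}\longrightarrow \Symp_{B,d}\times_{\Corr_B}\Corr^G_B\]
are equivalences.
\end{enumerate}
The second functor in \textup{(2)} is an equivalence for arbitrary $B$ and $d$.
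\end{theoremX}

The universal property of symplectic rigidification is a formal consequence.

\begin{corollaryX}[{\cite[Cor.~3.5]{PY}}]\label{Cor:Adj}
Let $(B,d)$ be admissible.
The functor of trivial actions $\Symp_{B,d}\to\Symp^G_{B,d}$ has a left adjoint,
whose value on $M$ is the Hamiltonian reduction $M/\!/G$.
\end{corollaryX}

\subsection*{Normal form}

A moment map, together with its isotropic structure, determines a closed $2$-form on $M$.
We drop all non-degeneracy conditions and prove that this assignment is an equivalence of spaces.
In this form the claim is local on $M/G$, so we may take $M=S\times BT$.

On $S\times BT$ both spaces are explicit.
A closed $2$-form has a unique expansion
\[\alpha+\sum_{i=1}^r\beta_i\cdot c_i,\]
where $\alpha$ is a closed $2$-form on $S$, the $\beta_i$ are closed $1$-forms on $S$,
and the $c_i$ are the degree two generators of the de Rham cohomology of $BT$.
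A moment map amounts to a closed $2$-form $\alpha$ and shifted functions $\mu_1,\dots,\mu_r$ on $S$.
The form that it determines is
\[\alpha+\sum_{i=1}^r\ddr\mu_i\cdot c_i.\]
The $\beta_i$ have negative shift, so the Poincar\'e lemma solves $\beta_i\simeq\ddr\mu_i$ uniquely.
This proves the claim. Non-degeneracy is then restored by a diagram of tangent complexes.

\subsection*{Related work}

The only earlier proof of Theorem \ref{Thm:Main} that we know is the original one;
see \cite{LM} for a later application.
In \cite{PY}, Hamiltonian structures are first identified with equivariant lifts of a de Rham class
(Prop.~2.8, which rests on \cite{Park}).
A contraction operator on de Rham complexes is then constructed (Constr.~3.14).
It is shown to control equivariant lifts, by a Gysin-type sequence and an induction on $r$ (Prop.~3.15).
These steps combine to give a moment map equation (Thm.~3.6, Cor.~3.16).
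We use none of them. They are replaced by Proposition \ref{Prop:FreeMoment},
which evaluates the definition of a moment map on $S\times BT$.
The longer route also yields an obstruction theory for non-admissible $(B,d)$, which we do not treat.

Several ingredients are shared with \cite{PY}, and we prove each of them here.
Reduction to free actions is used there for auxiliary statements (Lem.~3.9, Prop.~3.15);
our point is that it applies to the moment maps themselves.
The expansion in the $c_i$ corresponds to their Cor.~3.12 and Lem.~3.13,
the exactness of the $\beta_i$ to their Lem.~3.18,
and Proposition \ref{Prop:Nondeg} to their Lem.~1.9.
Our proof that forms are invariant, which is needed only for the categorical statement, follows their Prop.~3.8.

The second displayed formula above is a shifted version of Sternberg's minimal coupling form \cite{Ste}.
Its derivation is the familiar description of the cotangent bundle of a group
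as a Lagrangian self-intersection, as in \cite{Cal1,Saf}.
The diagram in Lemma \ref{Lem:Cancel} is Haugseng's \cite[Prop.~14.12]{Hau}.
The Poincar\'e lemma is known from \cite{FT,Bha}; see also \cite{BG,BBJ,CPTVV,Park}.
An elementary proof is included in Appendix \ref{App:Poincare}.

\subsection*{Notation and conventions}

Categories, limits and colimits are $\infty$-categorical, and stacks are derived stacks over $\CC$.
Unless indicated otherwise, products, cotangent complexes and forms are relative to $B$.
\begin{itemize}
\item We abbreviate ``locally geometric and locally of finite presentation'' to \defterm{lfp}.
\item Gradings are cohomological. The space underlying a complex $E$ is $|E|$, so $\pi_i|E|=H^{-i}(E)$.
\item Pullbacks are often left implicit.
\end{itemize}

\section{Hamiltonian actions}\label{Sec:Ham}

This section recalls the objects in Theorem \ref{Thm:Main} and disposes of the non-degeneracy conditions.
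It uses no property of $G$ other than smoothness.

\subsection{Differential forms}

For a morphism $X\to V$, let $\DR(X\to V)$ be the global sections of the Hodge-completed relative de Rham complex
\cite{PTVV,CPTVV,CHS}.
It is a complete filtered commutative algebra, contravariant in the arrow $X\to V$, with $\Fil^p=\Fil^0$ for $p\leq0$.
We use two standard properties.
\begin{enumerate}
\item[(F1)] It satisfies descent. That is, it takes colimits in $X$ to limits, and
$\DR(X\to V)\simeq\lim_i\DR(X\times_VV_i\to V_i)$ when $V\simeq\colim_iV_i$.
\item[(F2)] If $X\to V$ is locally geometric, then
$\Gr^p\DR(X\to V)\simeq\Gamma\big(X,\Sym^p(\LL_{X/V}[-1])\big)$,
compatibly with pullbacks and products (\cite[Prop.~1.14]{PTVV}, \cite[Thm.~2.6]{CS}).
\end{enumerate}
The spaces of $n$-shifted \defterm{$p$-forms} and \defterm{closed $p$-forms} are
\[\sA^p(X\to V,n):=\big|\Gr^p\DR(X\to V)[p+n]\big|,\qquad
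\sA^{p,\cl}(X\to V,n):=\big|\Fil^p\DR(X\to V)[p+n]\big|.\]
We omit $V$ when $V=B$.
The connecting map $\Gr^p\to\Fil^{p+1}[1]$ induces $\ddr\colon\sA^p(X,n)\to\sA^{p+1,\cl}(X,n)$.
Two null-homotopies $h,h'$ of an $(n+1)$-shifted form differ by a loop,
which is an $n$-shifted form that we denote by $h-h'$.

\subsection{Lagrangians}

An $n$-shifted \defterm{symplectic stack} is an lfp stack $Z$ with a form $\theta_Z\in\sA^{2,\cl}(Z,n)$
that induces an equivalence $\TT_Z\simeq\LL_Z[n]$.
An \defterm{isotropic correspondence} is an lfp correspondence $Z\leftarrow N\to Z'$
with a path $\theta_Z|_N\simeq\theta_{Z'}|_N$.
It is \defterm{Lagrangian} if the resulting square
\begin{equation}\label{Eq:LagSquare}
\vcenter{\xymatrix@-.6pc{
\TT_N\ar[r]\ar[d] & \TT_{Z'}\ar[d]\\
\TT_Z\ar[r] & \LL_N[n]
}}
\end{equation}
is cartesian.
Isotropic and Lagrangian morphisms are the case $Z=B$.
An $(n+1)$-shifted Lagrangian in $B$ is the same as an $n$-shifted symplectic stack.

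Let $X_1,X_2,X_3$ be Lagrangians in an $(n+1)$-shifted symplectic stack $Y$,
with null-homotopies $h_i$ of $\theta_Y|_{X_i}$.
\begin{enumerate}
\item[(F3)] Each $X_{ij}:=X_i\times_YX_j$ is $n$-shifted symplectic with form $h_i-h_j$ \cite[Thm.~2.9]{PTVV}.
The cancellation $(h_1-h_2)+(h_2-h_3)+(h_3-h_1)\simeq0$ makes
$X_1\times_YX_2\times_YX_3\to X_{12}\times X_{23}\times X_{31}$ Lagrangian \cite[Thm.~3.1]{Ben}.
\end{enumerate}
We apply (F3) only for $B$ locally of finite type.
That case reduces to $B=\pt$, since a map of perfect complexes is then invertible
as soon as it is invertible at all $\CC$-points.

\subsection{Moment maps}\label{ss:Moment}

Put $U:=BG$, with base point $s\colon B\to U$. This is a smooth effective epimorphism.
The functor $M\mapsto M/G$ identifies $G$-stacks with stacks over $U$, and its inverse is pullback along $s$.
The stack $M$ is lfp if and only if $M/G$ is lfp, over $U$ or equivalently over $B$.

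Consider the shifted cotangent bundle and its fiber over the base point,
\[Y:=\mathrm{T}^*[d+1]U,\qquad F:=Y\times_UB.\]
The Liouville form $\lambda\in\sA^1(Y,d+1)$ is the image of the tautological section of $\LL_U|_Y[d+1]$
under $\LL_U|_Y\to\LL_Y$. Put $\omega:=\ddr\lambda$.
The map $\LL_U|_Y\to\LL_{Y/U}$ factors through $\LL_{U/U}\simeq0$.
This gives a null-homotopy of $\lambda$ relative to $U$,
and applying $\ddr$ gives a null-homotopy $\ell_U$ of $\omega$ relative to $U$.
Its base change along $s$ is a null-homotopy $\ell$ of $\omega|_F$.
\begin{enumerate}
\item[(F4)] The form $\omega$ is symplectic, the zero section $U\to Y$ is Lagrangian,
and $\ell_U$ makes $Y\to U$ a Lagrangian fibration \cite[Thm.~2.4]{Cal2}.
In particular, $\ell$ makes $F\to Y$ Lagrangian.
\end{enumerate}

\begin{definition}
For a $G$-stack $M$, let $\Mom(M)$ be the space of pairs $(\mu,h)$,
where $\mu\colon M/G\to Y$ is a map over $U$ and $h$ is a null-homotopy of $\mu^*\omega$.
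Let $\sA^{2,\cl}_{\inv}(M,d):=\sA^{2,\cl}(M/G\to U,d)$ be the space of \defterm{invariant} closed $2$-forms.
We define $\Theta_M$ as the composite
\begin{equation}\label{Eq:Theta}
\Theta_M\colon\Mom(M)\longrightarrow\sA^{2,\cl}_{\inv}(M,d)\longrightarrow\sA^{2,\cl}(M,d).
\end{equation}
The first map sends $(\mu,h)$ to $h-\mu^*\ell_U$, computed relative to $U$, and the second is base change along $s$.
\end{definition}

If $\mu_M\colon M\to F$ denotes the base change of $\mu$, then
\begin{equation}\label{Eq:ThetaFormula}
\Theta_M(\mu,h)=h|_M-\mu_M^*\ell.
\end{equation}
This is the form induced on the intersection $M\simeq(M/G)\times_YF$.
Following \cite{Cal1,Saf}, a \defterm{Hamiltonian structure} for a $G$-action on a symplectic stack $(M,\theta)$
is a point $(\mu,h)\in\Mom(M)$ that makes $M/G\to Y$ Lagrangian, together with a path $\Theta_M(\mu,h)\simeq\theta$.
The \defterm{Hamiltonian reduction} is the intersection $M/\!/G:=(M/G)\times_YU$ with the zero section.

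\subsection{Categories}\label{ss:Cat}

Every category $\mathscr{C}$ with fiber products has a correspondence category $\Corr(\mathscr{C})$,
and the functor $\Corr$ preserves limits \cite[Lem.~2.4, Thm.~2.18]{HHLN}.
For a presheaf of spaces $\sF$ on lfp $G$-stacks, write $\Corr(\sF)$ for the correspondence category
of pairs $(M,\xi)$ with $\xi\in\sF(M)$.
A morphism in it is an equivariant lfp correspondence $M_1\leftarrow L\to M_2$ with a path $\xi_1|_L\simeq\xi_2|_L$.

The three categories in Theorem \ref{Thm:Main} (see \cite[Def.~2.3, Def.~2.6]{PY})
are subcategories of $\Corr(\sF)$ for the three presheaves in \eqref{Eq:Theta}.
\begin{itemize}
\item $\Ham^G_{B,d}\subseteq\Corr(\Mom)$ consists of the objects for which $M/G\to Y$ is Lagrangian,
and the morphisms for which $L/G\to(M_1/G)\times_Y(M_2/G)$ is Lagrangian.
\item $\Symp^G_{B,d}\subseteq\Corr(\sA^{2,\cl}_{\inv}(-,d))$ consists of the objects for which $M/G$ is symplectic over $U$,
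and the morphisms for which $L/G$ is a Lagrangian correspondence over $U$.
\item $\Symp_{B,d}\times_{\Corr_B}\Corr_B^G\subseteq\Corr(\sA^{2,\cl}(-,d))$ consists of the objects for which $M$ is symplectic,
and the morphisms for which $L$ is a Lagrangian correspondence.
Here we use that $\Corr$ preserves fiber products.
\end{itemize}
The forgetful functors are induced by the maps \eqref{Eq:Theta}.

\subsection{Non-degeneracy}

The conditions defining $\Ham^G_{B,d}$ can be tested after applying $\Theta$.

\begin{proposition}\label{Prop:Nondeg}
Let $B$ be locally of finite type.
\begin{enumerate}
\item An object of $\Corr(\Mom)$ lies in $\Ham^G_{B,d}$ if and only if its image under $\Theta$ is symplectic.
\item A morphism between two such objects lies in $\Ham^G_{B,d}$ if and only if its image under $\Theta$
is a Lagrangian correspondence.
\end{enumerate}
\end{proposition}

Both parts are instances of one lemma.

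\begin{lemma}\label{Lem:Cancel}
Let $Z\leftarrow N\to Z'$ be an $n$-shifted Lagrangian correspondence such that $N\to Z$ is an effective epimorphism.
An isotropic morphism $C\to Z$ is Lagrangian if and only if
the composite isotropic morphism $L:=C\times_ZN\to Z'$ is Lagrangian.
\end{lemma}

\begin{proof}
The square \eqref{Eq:LagSquare} of $L\to Z'$ is the boundary of the following diagram in $\QCoh(L)$:
\[\xymatrix@-.6pc{
\TT_L\ar[r]\ar[d] & \TT_N\ar[r]\ar[d] & \TT_{Z'}\ar[d]\\
\TT_C\ar[r]\ar[d] & \TT_Z\simeq\LL_Z[n]\ar[r]\ar[d] & \LL_N[n]\ar[d]\\
0\ar[r] & \LL_C[n]\ar[r] & \LL_L[n].
}\]
The upper left and lower right squares are cartesian because $L$ is a fiber product.
The upper right square is cartesian because $N$ is Lagrangian.
As $\QCoh(L)$ is stable, the boundary is cartesian if and only if the lower left square is.
That square is the pullback to $L$ of the square \eqref{Eq:LagSquare} of $C\to Z$,
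and pullback along the effective epimorphism $L\to C$ is conservative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Nondeg}]
The map $F\to Y$ is an effective epimorphism, being a base change of $s$.
For (1), apply Lemma \ref{Lem:Cancel} to $Y\leftarrow F\to B$ and $C=M/G$.

For (2), let the objects be $(M_i,\mu_i,h_i)$, with symplectic forms $\theta_i=h_i-\ell$. Put
\[Z:=(M_1/G)\times_Y(M_2/G),\qquad N:=Z\times_YF,\qquad Z':=(M_1\times M_2,\ \theta_1-\theta_2).\]
By (F3) for $M_1/G$, $M_2/G$ and $F$, the path $h_1-h_2\simeq\theta_1-\theta_2$ makes $Z\leftarrow N\to Z'$ Lagrangian.
A morphism in $\Corr(\Mom)$ is a map $L/G\to Z$ with a path $h_1\simeq h_2$ on $L/G$.
Its composite with $N$ is $L\to Z'$ with the path $h_1-\ell\simeq h_2-\ell$, which is its image under $\Theta$.
Now apply Lemma \ref{Lem:Cancel} with $C=L/G$.
\end{proof}

\section{Normal form}\label{Sec:Normal}

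This section contains the proofs of Theorem \ref{Thm:Main} and Corollary \ref{Cor:Adj}.

\subsection{Results}

Apart from non-degeneracy, the content of Theorem \ref{Thm:Main} is the following statement.

\begin{theorem}\label{Thm:Theta}
Let $(B,d)$ be admissible. For every lfp $G$-stack $M$, the map
$\Theta_M\colon\Mom(M)\to\sA^{2,\cl}(M,d)$ is an equivalence.
\end{theorem}

We prove it by computing both sides on \defterm{free} $G$-stacks $S\times G$.
The quotient of $S\times G$ is $S$, mapping to $U$ through $s$.
The computation involves closed forms $c_1,\dots,c_r\in\sA^{1,\cl}(G,1)$, which are defined in \S\ref{ss:Gerbes}.

\begin{proposition}\label{Prop:FreeForms}
Let $B$ be a classical Artin stack locally of finite type, let $d\leq1$, and let $S$ be lfp. Then the map
\[\sA^{2,\cl}(S,d)\times\sA^{1,\cl}(S,d-1)^{\times r}\longrightarrow\sA^{2,\cl}(S\times G,d),\qquad
(\alpha,\beta_1,\dots,\beta_r)\mapsto\alpha+\sum_i\beta_i\cdot c_i\]
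is an equivalence.
\end{proposition}

\begin{proposition}\label{Prop:FreeMoment}
Let $S$ be lfp. There is an equivalence
\[\Mom(S\times G)\simeq\sA^{2,\cl}(S,d)\times\sA^0(S,d-1)^{\times r}\]
under which $\Theta_{S\times G}$ is the map $(\alpha,\mu_1,\dots,\mu_r)\mapsto\alpha+\sum_i\ddr\mu_i\cdot c_i$.
\end{proposition}

The two propositions are proved in \S\ref{ss:Forms} and \S\ref{ss:Coupling}.

\begin{proof}[Proof of Theorem \ref{Thm:Theta}]
The quotient $M/G$ is the colimit of the \v{C}ech nerve of $M\to M/G$.
Its terms are $S_n=M\times G^{\times n}$, and each map $S_n\to U$ factors through $s$.
Pulling back along $s$ presents $M$ as a colimit of free $G$-stacks,
\begin{equation}\label{Eq:Bar}
M\simeq\colim_{[n]\in\Delta^{\mathrm{op}}}\,(S_n\times G).
\end{equation}
By (F1), the source and target of the natural transformation $\Theta$ take colimits of $G$-stacks to limits.
So we may assume that $M=S\times G$ with $S$ lfp.
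Propositions \ref{Prop:FreeForms} and \ref{Prop:FreeMoment} then identify $\Theta_M$ with the product of
the identity of $\sA^{2,\cl}(S,d)$ and $r$ copies of
\[\ddr\colon\sA^0(S,d-1)\longrightarrow\sA^{1,\cl}(S,d-1).\]
This map is an equivalence by the Poincar\'e lemma, Lemma \ref{Lem:Poincare}(2).
\end{proof}

\subsection{Gerbes}\label{ss:Gerbes}

The torus enters through its linear reductivity.

\begin{lemma}\label{Lem:Gerbe}
Let $B$ be arbitrary, let $M$ be a $G$-stack, and let $E\in\QCoh(M/G)$.
Then $\Gamma(M/G,E)\to\Gamma(M,E|_M)$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides take colimits to limits. By \eqref{Eq:Bar}, which holds for every $G$-stack,
we may assume that $M=S\times BT$, and then that $S$ is affine.
The target is now the cohomology of $\GG_m^{\times r}$ with coefficients in the trivial representation $\Gamma(S,E)$.
This equals $\Gamma(S,E)$ because a torus is linearly reductive.
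\end{proof}

We now define the forms $c_i$.
The two projections of $G\simeq B\times_UB$ give two factorizations of $\LL_U|_G\to\LL_G$ through $\LL_B\simeq0$.
Their difference is a map
\[\kappa\colon\LL_U|_G[1]\longrightarrow\LL_G,\]
the \defterm{Maurer-Cartan form}.
It is an equivalence, since a cartesian square of stacks gives a pushout square of cotangent complexes.
At the unit of $G=BT$, the complex $\LL_G$ is $\cO_B^{\oplus r}[-1]$.
We may therefore fix an equivalence $s^*\LL_U\simeq\cO_B^{\oplus r}[-2]$, defined over $\CC$.
Then $\kappa$ becomes a trivialization
\begin{equation}\label{Eq:MC}
(\kappa_1,\dots,\kappa_r)\colon\cO_G^{\oplus r}[-1]\xrightarrow{\ \simeq\ }\LL_G,\qquad\kappa_i\in\sA^1(G,1).
\end{equation}

Suppose first that $B=\pt$.
By (F2), \eqref{Eq:MC} and Lemma \ref{Lem:Gerbe}, the complex $\Gr^p\DR(G)$ is concentrated in degree $2p$.
By completeness, $\Fil^2\DR(G)$ lies in degrees $\geq4$.
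Hence $H^2(\Fil^1\DR(G))\to H^2(\Gr^1\DR(G))$ is bijective,
and $\kappa_i$ lifts to a closed form $c_i\in\sA^{1,\cl}(G,1)$.
For general $B$, we define $c_i$ by base change.

\subsection{Closed forms}\label{ss:Forms}

We expand forms on $S\times G$ as power series in the $c_i$.

\begin{proof}[Proof of Proposition \ref{Prop:FreeForms}]
For $m\in\NN^r$, put $c^m:=c_1^{m_1}\cdots c_r^{m_r}$ and $|m|:=\sum_im_i$.
Multiplication by these monomials is a map of filtered complexes
\[\bigoplus_{m\in\NN^r}\Fil^{\bullet-|m|}\DR(S)[-2|m|]\longrightarrow\Fil^\bullet\DR(S\times G).\]
By (F2) and \eqref{Eq:MC}, its $p$-th graded piece is the pullback map
\[\Gamma(S,E_p)\to\Gamma(S\times G,E_p|_{S\times G}),\qquad
E_p:=\Sym^p\big(\LL_S[-1]\oplus\cO_S^{\oplus r}[-2]\big).\]
This is an equivalence by Lemma \ref{Lem:Gerbe}.
The target is complete, so it is the completion of the source.
Only finitely many summands are non-zero modulo any given $\Fil^q$, so completion turns the sum into a product:
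\[\Fil^2\DR(S\times G)\simeq\prod_{m\in\NN^r}\Fil^{2-|m|}\DR(S)[-2|m|].\]
Shift by $d+2$ and pass to spaces.
The factor $m=0$ gives $\sA^{2,\cl}(S,d)$, and each of the $r$ factors with $|m|=1$ gives $\sA^{1,\cl}(S,d-1)$.
A factor with $|m|\geq2$ gives $\big|\Fil^0\DR(S)[k]\big|$ with $k=d+2-2|m|<0$.
This space is contractible by Lemma \ref{Lem:Poincare}(1).
\end{proof}

\subsection{Minimal coupling}\label{ss:Coupling}

On a free $G$-stack, every moment map lands in the Lagrangian $F$.
It therefore has a preferred isotropic structure, with which we compare the given one.

\begin{proof}[Proof of Proposition \ref{Prop:FreeMoment}]
Put $M:=S\times G\simeq S\times_UB$.
Since $S\to U$ factors through $s$, a map $\mu\colon S\to Y$ over $U$ is the same as a map $\nu\colon S\to F$.
It is also the same as a section of $\LL_U|_S[d+1]\simeq\cO_S^{\oplus r}[d-1]$,
that is, a tuple of functions $\mu_i\in\sA^0(S,d-1)$.
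The form $\mu^*\omega$ has the null-homotopy $\nu^*\ell$.
So $h\mapsto\alpha:=h-\nu^*\ell$ identifies the space of its null-homotopies with $\sA^{2,\cl}(S,d)$.
This gives the asserted description of $\Mom(M)$, and \eqref{Eq:ThetaFormula} becomes
\[\Theta_M(\mu,h)\simeq\alpha+\big((\nu^*\ell)|_M-\mu_M^*\ell\big).\]

By the construction of $\ell$, the bracket is $\ddr$ of the difference of two null-homotopies of $(\mu^*\lambda)|_M$.
This $1$-form is the image of the section $(\mu_1,\dots,\mu_r)$ under
\[\LL_U|_M[d+1]\longrightarrow\LL_G|_M[d+1]\longrightarrow\LL_M[d+1].\]
The two null-homotopies come from the two factorizations of $M\to U$ through $s$.
The one for $\nu$ uses the first projection of $G\simeq B\times_UB$, and the one for $\mu_M$ uses the second.
By the definition of $\kappa$, their difference is $\sum_i\mu_i\cdot\kappa_i\in\sA^1(M,d)$.\footnote{Another
sign convention for loops and shifts would replace every $\mu_i$ by $-\mu_i$, which does not affect the statement.}
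Thus
\[\Theta_M(\mu,h)\simeq\alpha+\sum_i\ddr(\mu_i\cdot\kappa_i).\]
Finally, multiplication by $c_i$ is a map of filtered complexes that induces multiplication by $\kappa_i$ on graded pieces.
It commutes with connecting maps, so $\ddr(\mu_i\cdot\kappa_i)\simeq\ddr\mu_i\cdot c_i$.
Each identification above comes from a homotopy between maps of complexes that does not depend on $(\mu,h)$.
Hence the formula holds as an equivalence of maps of spaces.
\end{proof}

\begin{remark}
The normal form also explains the failure for $d=1$ found in \cite[\S4]{PY}.
Take $B=\pt$ and $r=1$, and let $S$ be an elliptic curve with a non-zero regular $1$-form $\beta$.
Then $\beta\cdot c_1$ is a $1$-shifted symplectic form on $S\times B\GG_m$.
Since $\beta$ is not exact, Propositions \ref{Prop:FreeForms} and \ref{Prop:FreeMoment}
show that the action is not Hamiltonian.
\end{remark}

\subsection{Functoriality}

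It remains to combine Theorem \ref{Thm:Theta} with Proposition \ref{Prop:Nondeg}.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $(M,\theta)$ be symplectic with a $G$-action.
By Proposition \ref{Prop:Nondeg}(1), the space of Hamiltonian structures is the whole fiber of $\Theta_M$ over $\theta$.
It is contractible by Theorem \ref{Thm:Theta}. This proves (1).

Next let $B$ and $d$ be arbitrary, and let $M$ be an lfp $G$-stack.
The map $\DR(M/G\to U)\to\DR(M)$ is an equivalence on graded pieces,
by (F2) and Lemma \ref{Lem:Gerbe} for $E=\Sym^p(\LL_{(M/G)/U}[-1])$.
By completeness, the second map in \eqref{Eq:Theta} is an equivalence. Therefore
\[\Corr(\sA^{2,\cl}_{\inv}(-,d))\simeq\Corr(\sA^{2,\cl}(-,d)).\]
The non-degeneracy conditions over $U$ pull back to those over $B$ along the effective epimorphisms
$M\to M/G$ and $L\to L/G$, and these pullbacks are conservative.
So the two subcategories of \S\ref{ss:Cat} correspond, and the second functor in (2) is an equivalence.

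If $(B,d)$ is admissible, then $\Theta$ induces an equivalence
$\Corr(\Mom)\simeq\Corr(\sA^{2,\cl}(-,d))$ by Theorem \ref{Thm:Theta}.
The subcategories correspond by Proposition \ref{Prop:Nondeg}.
Hence the composite functor in (2) is an equivalence, and so is the first functor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Adj}]
The argument is formal, as in \cite[Cor.~1.7, Cor.~3.5]{PY}.
Let $h_0$ be the Lagrangian structure of the zero section.
For $(N,\theta_N)\in\Symp_{B,d}$, the map $U\times N\to U\to Y$ with the null-homotopy $h_0+\theta_N$ is Lagrangian.
This defines a functor $\tau\colon\Symp_{B,d}\to\Ham^G_{B,d}$.
It lifts the functor of trivial actions, because $h_0-\ell_U$ lies in the contractible space $\sA^{2,\cl}(U\to U,d)$.
By Theorem \ref{Thm:Main}, it suffices to find a left adjoint of $\tau$.

A morphism from $M$ to $\tau(N)$ is a Lagrangian $C$ in
\[(M/G)\times_Y(U\times N)\simeq(M/\!/G)\times(N,-\theta_N),\]
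which is the same as a morphism from $M/\!/G$ to $N$.
This equivalence of mapping spaces commutes with composition by a correspondence $L$ out of $N$,
since $C\times_{U\times N}(U\times L)\simeq C\times_NL$.
So the identity of $M/\!/G$ corresponds to a universal morphism from $M$ to $\tau(M/\!/G)$, as required.
\end{proof}

\appendix

\section{The Poincar\'e lemma}\label{App:Poincare}

This appendix proves the two facts about de Rham cohomology used in \S\ref{Sec:Normal}.
They involve neither group actions nor symplectic forms.

\begin{lemma}\label{Lem:Poincare}
Let $B$ be a classical Artin stack locally of finite type, and let $S$ be lfp over $B$.
\begin{enumerate}
\item $H^k(\Fil^0\DR(S))=0$ for $k<0$.
\item If $(B,d)$ is admissible, then $\ddr\colon\sA^0(S,d-1)\to\sA^{1,\cl}(S,d-1)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conclusions are stable under limits.
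By smooth descent (F1), first on $B$ and then on $S$, we may assume that $B=\Spec R$ and $S=\Spec A$,
with $R$ classical of finite type.
As $R$ is noetherian, we may take $(A,\partial)$ to be semi-free over $P:=R[x_1,\dots,x_n]$,
on generators of negative degree, finitely many in each degree.
Call the generators $y_j$ in degree $-1$ and $w_k$ in degrees $\leq-2$.
Put $f_j:=\partial y_j\in P$ and $z_j:=\ddr y_j$.
Let $K:=P[y]\subseteq A$, and let $\widehat{P}$ be the $(f)$-adic completion of $P$.

The complex $\DR(A):=\Fil^0\DR(S)$ is the Hodge completion of $A[\ddr x,z,\ddr w]$,
with differential $D=\partial+\ddr$.
Each degree contains only finitely many monomials in the variables $\ddr x,y,w,\ddr w$.
So the completion affects only the degree zero variables $z$, and as graded algebras
\[\DR(K)=P[[z]][\ddr x,y],\qquad\DR(A)=\DR(K)[w,\ddr w].\]
Since $\partial w_k\in A$, we may replace the generators $\ddr w_k$ by $Dw_k=\ddr w_k+\partial w_k$.
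Then $\DR(A)=\DR(K)\otimes_\CC\CC[w,Dw]$ as complexes.
The second factor is the symmetric algebra of an acyclic complex, so $\DR(K)\to\DR(A)$ is a quasi-isomorphism.

We have $Dy_j=z_j+f_j$. Hence $y_j\mapsto0$ and $z_j\mapsto-f_j$ define a map of dg algebras
\begin{equation}\label{Eq:Hartshorne}
\DR(K)\longrightarrow\widehat{P}\otimes_P\Omega^\bullet_{P/R}.
\end{equation}
Filter both sides by the number of factors $\ddr x_i$. This filtration is finite.
The graded pieces of \eqref{Eq:Hartshorne} are sums of shifts of the map
from the Koszul complex of $(z_j+f_j)_j$ over $P[[z]]$ to $\widehat{P}$.
That sequence is regular in $P[z]$, and $P[[z]]$ is flat over $P[z]$.
So the Koszul complex resolves $P[[z]]/(z+f)$, which is $\widehat{P}$ by \cite[Thm.~8.12]{Mat}.
Thus \eqref{Eq:Hartshorne} is a quasi-isomorphism. Its target lies in degrees $\geq0$, which proves (1).

For (2), we need $\ddr$ to be bijective for all $k\leq d$ in the exact sequence
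\[H^{k-1}(\DR(A))\to H^{k-1}(A)\xrightarrow{\ddr}H^k(\Fil^1\DR(A))\to H^k(\DR(A))\to H^k(A).\]
For $k<0$ this follows from (1).
For $k=0$ we have $R=\CC$, and it remains to see that the last arrow is injective.
By \eqref{Eq:Hartshorne}, an element of its kernel is a function $g\in\widehat{P}$
with $\ddr g=0$ and with zero image in $H^0(A)=P/(f)$.
The maximal ideals of $\widehat{P}$ are the $\CC$-points $a$ of $\Spec P/(f)$,
and the completed local rings are $\CC[[x-a]]$.
In each of them $g$ is constant and vanishes at $a$, so it is zero.
By Krull's intersection theorem, $g=0$.
\end{proof}

\begin{remark}
The last step works for any $R$ over which $H^0(A)$ is flat.
Indeed, at a point lying over $b\in\Spec R$, the function $g$ is a constant in $\widehat{R}_b$,
and $\widehat{R}_b$ injects into the completed local ring of $H^0(A)$ by faithful flatness.
The stacks $S_n$ in \eqref{Eq:Bar} are smooth over $M$.
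Hence Theorem \ref{Thm:Main}(1) also holds for $d=0$ over any classical Artin stack $B$ locally of finite type,
provided that the classical truncation of $M$ is flat over $B$.
\end{remark}

\begin{thebibliography}{CPTVV}

\bibitem[Ben]{Ben} O.~Ben-Bassat, \textit{Multiple derived Lagrangian intersections},
Contemp.~Math.~643 (2015), 119--126.

\bibitem[Bha]{Bha} B.~Bhatt, \textit{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[BG]{BG} E.~Bouaziz, I.~Grojnowski, \textit{A $d$-shifted Darboux theorem}, arXiv:1309.2197.

\bibitem[BBJ]{BBJ} C.~Brav, V.~Bussi, D.~Joyce,
\textit{A Darboux theorem for derived schemes with shifted symplectic structure},
J.~Amer.~Math.~Soc.~32 (2019), 399--443.

\bibitem[Cal1]{Cal1} D.~Calaque, \textit{Lagrangian structures on mapping stacks and semi-classical TFTs},
Contemp.~Math.~643 (2015), 1--23.

\bibitem[Cal2]{Cal2} D.~Calaque, \textit{Shifted cotangent stacks are shifted symplectic},
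Ann.~Fac.~Sci.~Toulouse Math.~(6) 28 (2019), 67--90.

\bibitem[CHS]{CHS} D.~Calaque, R.~Haugseng, C.~Scheimbauer,
\textit{The AKSZ construction in derived algebraic geometry as an extended topological field theory},
Mem.~Amer.~Math.~Soc.~308 (2025), no.~1555.

\bibitem[CPTVV]{CPTVV} D.~Calaque, T.~Pantev, B.~To\"en, M.~Vaqui\'e, G.~Vezzosi,
\textit{Shifted Poisson structures and deformation quantization}, J.~Topol.~10 (2017), 483--584.

\bibitem[CS]{CS} D.~Calaque, P.~Safronov,
\textit{Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone}, arXiv:2407.08622.

\bibitem[FT]{FT} B.~Feigin, B.~Tsygan, \textit{Additive $K$-theory and crystalline cohomology},
Funct.~Anal.~Appl.~19 (1985), 124--132.

\bibitem[Hau]{Hau} R.~Haugseng, \textit{Iterated spans and classical topological field theories},
Math.~Z.~289 (2018), 1427--1488.

\bibitem[HHLN]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens, J.~Nuiten,
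\textit{Two-variable fibrations, factorisation systems and $\infty$-categories of spans},
Forum Math.~Sigma 11 (2023), e111.

\bibitem[LM]{LM} E.~Lampetti, L.~Morstabilini,
\textit{Shifted Lagrangian structures and syzygies on Calabi--Yau varieties}, arXiv:2611.14453.

\bibitem[Mat]{Mat} H.~Matsumura, \textit{Commutative ring theory},
Cambridge Stud.~Adv.~Math.~8, Cambridge University Press, 1986.

\bibitem[PTVV]{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e, G.~Vezzosi, \textit{Shifted symplectic structures},
Publ.~Math.~Inst.~Hautes \'Etudes Sci.~117 (2013), 271--328.

\bibitem[Par]{Park} H.~Park, \textit{Shifted symplectic pushforwards}, arXiv:2406.19192.

\bibitem[PY]{PY} H.~Park, J.~You, \textit{Shifted symplectic rigidification}, arXiv:2604.04008.

\bibitem[Saf]{Saf} P.~Safronov, \textit{Quasi-Hamiltonian reduction via classical Chern--Simons theory},
Adv.~Math.~287 (2016), 733--773.

\bibitem[Ste]{Ste} S.~Sternberg,
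\textit{Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang-Mills field},
Proc.~Natl.~Acad.~Sci.~USA 74 (1977), 5253--5254.

\end{thebibliography}

\end{document}
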